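\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathrm{I}}
\newcommand{\att}{\mathrm{ATT}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}{\theta_{\mathrm{loc}}}
\newcommand{\pop}{\theta_{\mathrm{pop}}}

\title{Correcting Composition Effects in Regression Discontinuity Designs\\ by Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the running variable of a regression discontinuity (RD) design moves over time, each period's discontinuity describes a different group of units. A difference-in-discontinuities then mixes the treatment effect with a change in composition. We determine what can be learned when the running variable may respond to past treatments, past outcomes and a unit's own gains. We assume that changes in a unit's effect are unforecastable and that RD smoothness holds given the past. For any number of periods, the sharp bounds on the effect are the values of two optimal stopping problems. The same problems give all testable implications of the model. For every regular law of the running variable, the minimax estimation error is, up to constants, the usual sampling error plus one stopping value. If units return to the cutoff regularly, a simple estimator based on each unit's first close call is optimal. With $n$ units, $T$ periods and smoothness $s$, it attains the usual RD rate once $T\gtrsim n^{1/(2s+1)}$ and estimates the population average effect at rate $n^{-1/2}$ once $T\gtrsim n^{1/(2s)}$. Both thresholds are necessary. The method also recovers heterogeneous dynamic effects.
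\end{abstract}

\section{Introduction}

A regression discontinuity (RD) design identifies an average effect among the units at a cutoff \citep{hahn}. When a second policy changes at the same cutoff, the difference-in-discontinuities (diff-in-disc) design of \citet{grembi} subtracts the discontinuity of a comparison period, in which only the second policy changes there. \citet{ln} point out that this subtraction compares different groups of units once the running variable moves over time. For two periods, they give assumptions under which such composition effects vanish, along with tests of these assumptions.

Their example shows why the matter cannot rest there. Italian municipalities above 5,000 residents pay their mayors more, and from 2001 they alone remained subject to fiscal rules. Population changes between censuses and may respond to both policies. In these data \citeauthor{ln} reject that the composition at the cutoff is stable. They also find evidence against a continuity condition that their identification requires, and conclude that the estimates may be biased. This leaves open what the panel reveals when composition effects are present.

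We answer this question under two assumptions. First, changes in a unit's effect cannot be forecast from its observed past, as when every unit has its own constant effect. Second, the usual RD smoothness conditions hold in each period given the past. The running variable need not be stationary or Markov. It may depend on earlier treatments, earlier outcomes and the unit's own effect.

The idea is to fix a cohort, follow it forward, and read off each unit's effect at one date when the unit is near the cutoff. Every unit then counts once, so the composition cannot change. Because smoothness holds only given the past, the date must be chosen without hindsight. The researcher thus faces a stopping problem: use the current observation, or wait for a closer one that may never come.

Our first main result is that this strategy exhausts the information in the data (Theorem~\ref{thm:id}). For every observed distribution and every number of periods, the endpoints of the identified set are values of optimal stopping problems. The model is refuted exactly when the two value processes cross or an observable smoothness condition fails.

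Our second main result is that a single stopping value $\Gamma$ also determines the statistical difficulty of the problem (Theorem~\ref{thm:minimax}). For every regular law of the running variable, the minimax error for the population effect is of order $n^{-1/2}+\E\Gamma$, with constants that do not depend on that law or on $T$. A parallel result holds at the cutoff. We show that $\Gamma$ is of order $T^{-s}$ when units return to the cutoff regularly. In that case one explicit estimator is optimal without any knowledge of the dynamics. For a random walk the order is the much slower $T^{-s/(2s+2)}$. For short panels, we give a confidence interval that is valid in finite samples and converges to the sharp set.

We then assume that smoothness also holds given a unit's own effect, as in \citet{lee}. The identified set shrinks faster, at the exact rate $T^{-s-s/(2s+1)}$, and we obtain the minimax rate for all $n$ and $T$ (Theorem~\ref{thm:type}). The order of the periods turns out to matter. With $s=2$, comparison periods that follow an RD period determine its effect to within $T^{-12/5}$. Comparison periods that precede it do so only to within $T^{-2/5}$.

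The paper adds to the theory of diff-in-disc designs \citep{grembi,picchetti,ln}, which holds the running variable fixed or sets composition effects to zero. Our assumptions and those of \citet{ln} are not nested. To our knowledge, no sharp bounds or minimax rates were available with unrestricted composition effects.

It also adds to work on external validity and on dynamic RD. An RD estimand weights each unit by its density at the cutoff, and a cross section does not reveal these weights \citep{lee,ll}. \citet{ar} extrapolate by conditional independence, and \citet{dl} and \citet{hlsu} use derivatives at the cutoff. We use derivatives too, with a bound on the remainder, and let the movement of the running variable make the remainder small. \citet{cfr} recover dynamic effects under homogeneity, \citet{hs} under conditional mean independence, and \citet{ruggieri} under local common trends. \citet{gw} allow general dynamics, under smoothness conditions close to ours, and identify the effect of a marginal change in the cutoff. Our target is the effect on a fixed cohort.

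Finally, feedback is known to obstruct identification in panels \citep{chamberlain}. The closest precedent for our method is \citet{cfhn}, who bound average effects using the first period in which a discrete regressor takes a given value. A continuous running variable never equals the cutoff, which is why the date must here be optimized. We use the envelope of \citet{snell} and a martingale interpolation familiar from markets with bid--ask spreads \citep{jk}.

Section~\ref{sec:setup} gives the model, Section~\ref{sec:id} treats identification, and Section~\ref{sec:est} treats estimation and inference. Section~\ref{sec:type} studies smoothness within types and Section~\ref{sec:dyn} dynamic effects. Section~\ref{sec:end} concludes. All proofs are in the appendices.

\section{Setup and the composition problem}\label{sec:setup}

\subsection{Setup}

We observe $n$ independent and identically distributed units in periods $t=0,\dots,T$, and omit the unit index. The running variable is $R_t$ and the cutoff is zero. The confounding treatment is $V_t=\ind\{R_t\ge0\}$. The treatment of interest is $W_t=0$ in a comparison period and $W_t=V_t$ in an RD period. Let $Y_t(w,v)$ be the potential outcome when the period-$t$ treatments are set to $(w,v)$ and earlier treatments keep their realized values. Earlier treatments may therefore affect $Y_t(0,0)$ freely. The unit-level effects are
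\[
\alpha_t=Y_t(0,1)-Y_t(0,0),\qquad \tau_t=Y_t(1,1)-Y_t(0,1).
\]
Periods $1,\dots,T$ are all of one kind. For $t=0,\dots,T$, let $A_t=\alpha_t$ if they are comparison periods and $A_t=\alpha_t+\tau_t$ if they are RD periods. The observed outcome is then $Y_t=Y_t(0,0)+A_tV_t$ for $t\ge1$. We take $|Y_t|\le1$ and $|A_t|\le1$, and do not otherwise restrict the range of potential outcomes. The targets are
\[
\loc=\lim_{r\downarrow0}\E[A_0\mid R_0=r],\qquad \pop=\E[A_0].
\]

In a diff-in-disc design, period $0$ is of the other kind. Let $D_0$ be its observed discontinuity, and suppose $\E[Y_0(0,0)\mid R_0=r]$ is continuous at zero. The effect of interest for the cohort at the cutoff in period $0$ is
\begin{equation}\label{eq:att}
\att(0):=\lim_{r\downarrow0}\E[\tau_0\mid R_0=r]=
\begin{cases}
D_0-\loc&\text{if period $0$ is the RD period,}\\
\loc-D_0&\text{if period $0$ is the comparison period.}
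\end{cases}
\end{equation}
As $D_0$ is an ordinary RD estimand, the problem is to learn $\loc$.\footnote{The Italian example has the second ordering. There all units are treated in the comparison periods, so one first mirrors the design as in \citet[Section 6]{ln}.} In a repeated RD design with no confounder, $\pop$ is the population average treatment effect, and $R_0$ may be any baseline covariate.

Let $\cH_t$ be the information in $(R_u,Y_u)_{u\le t}$. Let $\cG_t$ be the information in $\cH_{t-1}$ and $R_t$, with $\cG_0$ generated by $R_0$. Write $a_t=\E[A_t\mid\cG_t]$ and $m_t=\E[Y_t\mid\cG_t]$, and write $a_t(r)$ and $m_t(r)$ for their values at $R_t=r$. These functions depend on the past, which we suppress.

\begin{assumption}[Unforecastable changes]\label{as:mart}
$\E[A_{t+1}-A_t\mid\cG_t]=0$ for $t=0,\dots,T-1$.
\end{assumption}

\noindent
This is a unit-level form of the constant confounding assumption. It holds if $A_t$ is constant over time, however heterogeneous it is and however it is related to the running variable. It makes $(a_t)$ a martingale.

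Let $I=[-1,1]$. Fix $s,M>0$, and let $p$ be the largest integer strictly below $s$. A function on $I$ is \emph{$M$-smooth} if it is within $M|r|^s$ of a polynomial of degree at most $p$. This is the Taylor class of \citet{sy}, used for RD by \citet{ak}. Statements about functions of $r$ are meant almost everywhere.

\begin{assumption}[Smoothness given the past]\label{as:smooth}
For $t=1,\dots,T$, given $\cH_{t-1}$, the law of $R_t$ has a density $f_t$ on $I$. There are $\cH_{t-1}$-measurable polynomials $P_t^+$ and $P_t^-$ of degree at most $p$ such that, with $Q_t=P_t^+-P_t^-$, for $r\in I$,
\begin{align}
|f_t(r)m_t(r)-P_t^{\pm}(r)|&\le M|r|^s\qquad\text{when }\pm r>0,\label{eq:obs}\\
|f_t(r)a_t(r)-Q_t(r)|&\le M|r|^s.\label{eq:eff}
\end{align}
\end{assumption}

\noindent
Condition \eqref{eq:obs} says that the density-weighted regression is smooth on each side. Condition \eqref{eq:eff} says that the gap between the two sides is due to the effect. Both hold under the imprecise control of \citet{lee}. Indeed, suppose the potential outcomes are bounded by one and $R_t$ has an $M$-smooth density given them and everything else determined before it. Averaging that density against the potential outcomes gives \eqref{eq:obs} and \eqref{eq:eff}. Units may thus steer the distribution of $R_t$ in any way that keeps it smooth.

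\subsection{The problem: constant effects are not enough}\label{sec:problem}

Consider comparison periods $0,\dots,T$ followed by one RD period $T+1$. Let all running variables be independent and uniform on $I$, and let all observed outcomes be zero. The diff-in-disc is zero, and every null hypothesis tested by \citet{ln} is true.

Now give each unit the time-constant effects $\alpha=\delta\cos(\pi R_{T+1})$ and $\tau=-\alpha$, for small $|\delta|$. Set $Y_t(0,0)=-\alpha V_t$ for $t\le T$ and $Y_{T+1}(0,0)=0$. This reproduces the data. Since $\E[\alpha\mid\cG_t]=0$ for $t\le T$, all mean potential outcomes given the past are smooth. Yet the effect at the cutoff in period $T+1$ is $-\delta$, of either sign, however large $T$ is.

The difficulty is that the target group is selected after the comparison periods. We therefore define the cohort first and follow it forward. The order of the periods enters only through Assumptions~\ref{as:mart} and~\ref{as:smooth}, so a researcher who finds them credible in reverse time can relabel the periods.

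\section{Identification with unrestricted dynamics}\label{sec:id}

\subsection{Sharp bounds}

Call an observed distribution \emph{regular} if it satisfies \eqref{eq:obs} and if $|Q_t(r)|\le M|r|^s$ wherever $f_t(r)=0$. These are the parts of Assumption~\ref{as:smooth} that involve only observables. Since $p<s$, condition \eqref{eq:obs} identifies $Q_t$. For $1\le t\le T$ and $R_t\in I$, define the one-period bounds
\[
\ell_t=\frac{Q_t(R_t)-M|R_t|^s}{f_t(R_t)},\qquad u_t=\frac{Q_t(R_t)+M|R_t|^s}{f_t(R_t)}.
\]
Set $(\ell_t,u_t)=(-1,1)$ if $R_t\notin I$ or $t=T+1$. Starting from $L_{T+1}=-1$ and $U_{T+1}=1$, let
\[
L_t=\max\{\ell_t,\E[L_{t+1}\mid\cG_t]\},\qquad U_t=\min\{u_t,\E[U_{t+1}\mid\cG_t]\},\qquad t=T,\dots,1.
\]
Finally, let $L_0=\E[L_1\mid R_0]$ and $U_0=\E[U_1\mid R_0]$.

A \emph{rule} $B$ is a sequence of sets $B_1,\dots,B_T\subseteq I$, where $B_t$ depends measurably on $\cH_{t-1}$. It stops at $\sigma=\min\{t:R_t\in B_t\}$, with $\sigma=T+1$ if there is no such period. Write $N_t=\ind\{\sigma\ge t\}$. The \emph{cost} of the rule is
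\[
\Gamma_B(R_0)=\E\Bigl[\ind\{\sigma>T\}+M\sum_{t=1}^TN_t\int_{B_t}|r|^s\,dr\Bigm| R_0\Bigr].
\]
The first term charges for never stopping, and the second for stopping far from the cutoff.

\begin{theorem}\label{thm:id}
Fix a regular observed distribution.
\begin{enumerate}
\item[(a)] Some model satisfying Assumptions~\ref{as:mart} and~\ref{as:smooth} generates it if and only if $L_t\le U_t$ almost surely for $t=1,\dots,T$.
\item[(b)] In that case, a function $a(R_0)$ equals $\E[A_0\mid R_0]$ in some such model if and only if $L_0\le a\le U_0$ almost surely. The model can be chosen with $A_t$ constant over time.
\item[(c)] $L_0=\max_B\E[\ell_\sigma\mid R_0]$ and $U_0=\min_B\E[u_\sigma\mid R_0]$.
\item[(d)] The minimum $\Gamma=\min_B\Gamma_B$ is attained, and $U_0-L_0\le2\Gamma$. If all $Q_t$ vanish, then $U_0=-L_0=\Gamma$.
\end{enumerate}
\end{theorem}

\noindent
The identified set for $\pop$ is therefore $[\E L_0,\E U_0]$. For $\loc$ it is $[L_0(0+),U_0(0+)]$ whenever these limits exist, and \eqref{eq:att} turns this into the sharp set for $\att(0)$. In the two-period design, $U_0=\E[\min\{u_1,1\}\mid R_0]$ and $L_0=\E[\max\{\ell_1,-1\}\mid R_0]$.

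Part (a) says that the data refute the model only when what they imply about a group's effect today contradicts what they imply about the same group later. A change in composition is not in itself evidence against the model. The proof of (a)--(c) uses only that $a_t$ is confined to an identified interval, so other one-period bounds can be substituted for $[\ell_t,u_t]$.

\subsection{The width of the bounds}

The value $\Gamma$ measures how reliably units come back to the cutoff. Fix an integer $k\ge1$ and constants $\lambda\in(0,1/2]$ and $\Lambda\ge2$. From here on, $c$ and $C$ denote positive constants that depend only on $(s,M,k,\lambda,\Lambda)$ unless stated otherwise, and $\asymp$ means equality up to such constants.

\begin{assumption}[Recurrence]\label{as:rec}
For $0\le t\le T-k$ and $h\in(0,1]$, $\ \Pr(\min_{t<u\le t+k}|R_u|\le h\mid\cH_t)\ge\lambda h$.
\end{assumption}

\noindent
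A unit may have no chance of reaching the cutoff in a given period, provided it has some chance within any $k$ periods. Under this assumption we use the following \emph{default rule}. Form consecutive epochs $j=1,\dots,J$, where $J=\lfloor(\log_2T)/4\rfloor$ and epoch $j$ has $\lfloor T/2^{j+1}\rfloor$ periods. In epoch $j$ let $B_t=[-h_t,h_t]$ with $h_t=4^j/T$. After the last epoch let $B_t$ be empty. The rule becomes less demanding as time runs out, and it depends only on $T$.

\begin{proposition}\label{prop:width}
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:rec}, the default rule has $\Gamma_B\le CT^{-s}$. If $f_t\le\Lambda$ for all $t$, then $\Gamma\ge cT^{-s}$.
\item[(b)] Let $R_t=R_{t-1}+\xi_t$, where $\xi_t$ is independent of $\cH_{t-1}$ and has density $\psi$. Suppose $\psi$ is symmetric, has finite variance, and $\log\psi$ is Lipschitz. Then $\Gamma(r)\asymp T^{-s/(2s+2)}$ uniformly in $r\in I$, with constants that also depend on $\psi$.
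\end{enumerate}
\end{proposition}

\noindent
Part (b) shows the price of choosing without hindsight. For $s>1$, a random walk started in $I$ has $\E\min\{1,\min_{t\ge1}|R_t|^s\}\le CT^{-1/2}$, by integrating \eqref{eq:miss} below. Each unit's closest visit therefore suggests more precision than the data contain.

\section{Estimation and inference}\label{sec:est}

The bounds of Theorem~\ref{thm:id} condition on entire histories. We now show that no function of the history has to be estimated.

\subsection{Point estimation}

For $j=0,\dots,p$, let $\kappa_j$ be the function that vanishes outside $I$, is a polynomial of degree at most $p$ on each half of $I$, and satisfies
\[
\int_0^1\kappa_j(x)x^i\,dx=-\int_{-1}^0\kappa_j(x)x^i\,dx=\ind\{i=j\},\qquad i=0,\dots,p.
\]
Given a rule and bandwidths $b_t(r)\in(0,1]$, define weights, a unit-level score and a bias allowance:
\begin{gather*}
\omega_t(x)=\int_{B_t}\sum_{j=0}^p\frac{r^j}{b_t(r)^{j+1}}\,\kappa_j\Bigl(\frac{x}{b_t(r)}\Bigr)dr,\qquad
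S=\sum_{t=1}^TN_t\,\omega_t(R_t)\,Y_t,\\
\Delta=\ind\{\sigma>T\}+M\sum_{t=1}^TN_t\int_I\bigl(\ind\{r\in B_t\}+|\omega_t(r)|\bigr)|r|^s\,dr .
\end{gather*}

\begin{lemma}\label{lem:score}
Suppose Assumptions~\ref{as:mart} and~\ref{as:smooth} hold. Let $b_t(r)$ be either constant in $r$ or equal to $|r|$, and suppose each $\omega_t(R_t)$ is integrable. Then $|\E[S-A_1\mid\cH_0]|\le\E[\Delta\mid\cH_0]$. Consequently $|\E[S-A_0\mid R_0]|\le\E[\Delta\mid R_0]$.
\end{lemma}

\noindent
The leading case is a \emph{window rule}, in which each $B_t$ is empty or equal to $[-h_t,h_t]$. We then take $b_t(r)=h_t$, and the score reduces to a single observation:
\begin{equation}\label{eq:single}
S=\kappa(R_\sigma/h_\sigma)\,Y_\sigma\,\ind\{\sigma\le T\},\qquad \kappa=\sum_{j=0}^p\Bigl(\int_Ix^j\,dx\Bigr)\kappa_j .
\end{equation}
For $s=2$, $\kappa(x)=\operatorname{sign}(x)(8-12|x|)$. The researcher finds each unit's first close call and multiplies that period's outcome by a known weight. For other rules we take $b_t(r)=|r|$ and require
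\begin{equation}\label{eq:ratio}
f_t(r)\le\Lambda f_t(r')\qquad\text{for all }r,r'\in I\text{ and }t\ge1 .
\end{equation}

Let $K(x)=\kappa_0(x)\ind\{x\ge0\}$ and $K_b(x)=K(x/b)/b$. With $b=n^{-1/(2s+1)}$, the estimators are
\[
\widehat\theta_{\mathrm{pop}}=\frac1n\sum_{i=1}^nS_i,\qquad
\widehat\theta_{\mathrm{loc}}=\frac{n^{-1}\sum_iK_b(R_{i,0})S_i}{\max\{n^{-1}\sum_iK_b(R_{i,0}),\,1/\Lambda\}} .
\]

The score keeps a causal meaning when the effect of interest changes over time. Suppose periods $1,\dots,T$ are RD periods, $|\alpha_t|\le1$, and only $\alpha_t$ satisfies Assumption~\ref{as:mart}. The proof of Lemma~\ref{lem:score} then gives its last bound with $\alpha_0+\tau_\sigma\ind\{\sigma\le T\}$ in place of $A_0$. In that case the second line of \eqref{eq:att} measures the cohort's average effect at the stopping dates.

\subsection{Minimax rates}

The local target also requires ordinary smoothness in period $0$.

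\begin{assumption}[Baseline period]\label{as:base}
$R_0$ has an $M$-smooth density $f_0$ on $I$ with $1/\Lambda\le f_0\le\Lambda$, and $f_0a_0$ is $M$-smooth.
\end{assumption}

For a class $\mathcal P$ of models, let $\mathcal R_{\mathrm{pop}}(\mathcal P)=\inf_{\widehat\theta}\sup_{\mathcal P}\E|\widehat\theta-\pop|$, with the infimum over all estimators. Define $\mathcal R_{\mathrm{loc}}(\mathcal P)$ likewise for $\loc$, over the models in $\mathcal P$ that satisfy Assumption~\ref{as:base}.

\begin{theorem}\label{thm:minimax}
\begin{enumerate}
\item[(a)] Suppose Assumptions~\ref{as:mart} and~\ref{as:smooth} hold. For any window rule, and for any rule under \eqref{eq:ratio},
\[
\E|\widehat\theta_{\mathrm{pop}}-\pop|\le C\bigl(n^{-1/2}+\E\Gamma_B\bigr).
\]
If Assumption~\ref{as:base} also holds, then $\E|\widehat\theta_{\mathrm{loc}}-\loc|\le C(n^{-s/(2s+1)}+\sup_I\Gamma_B)$.
\item[(b)] Let $\Pi$ be any law of $(R_0,\dots,R_T)$ whose transition densities on $I$ are $M$-smooth and satisfy \eqref{eq:ratio}. Let $\mathcal P(\Pi)$ contain the models satisfying Assumptions~\ref{as:mart} and~\ref{as:smooth} in which $R_0$, and each $R_t$ given $\cH_{t-1}$, follow $\Pi$. Then $\Gamma$ depends only on $\Pi$, and
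\[
\mathcal R_{\mathrm{pop}}(\mathcal P(\Pi))\asymp n^{-1/2}+\E\Gamma .
\]
If $f_0$ is as in Assumption~\ref{as:base}, then
\[
c\bigl(n^{-s/(2s+1)}+\inf\nolimits_I\Gamma\bigr)\le\mathcal R_{\mathrm{loc}}(\mathcal P(\Pi))\le C\bigl(n^{-s/(2s+1)}+\sup\nolimits_I\Gamma\bigr).
\]
\end{enumerate}
\end{theorem}

\noindent
Part (a) allows any feedback from outcomes to the running variable. Part (b) shows that no estimator improves on the best rule by more than a constant for $\pop$, even when the dynamics are known. The same is true for $\loc$ whenever $\Gamma$ has one order of magnitude on $I$, as in both cases of Proposition~\ref{prop:width}. Under recurrence, not knowing the dynamics costs nothing in rate.

\begin{corollary}\label{cor:rates}
Let $\mathcal P$ contain all models satisfying Assumptions~\ref{as:mart}--\ref{as:rec}. For all $n$ and $T$,
\[
\mathcal R_{\mathrm{pop}}(\mathcal P)\asymp n^{-1/2}+T^{-s},\qquad
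\mathcal R_{\mathrm{loc}}(\mathcal P)\asymp n^{-s/(2s+1)}+T^{-s}.
\]
The default rule with the score \eqref{eq:single} attains both rates.
\end{corollary}

\noindent
For $s=2$, composition effects can be removed at the usual rate $n^{-2/5}$ if and only if $T\gtrsim n^{1/5}$. A repeated RD design estimates the population effect at the rate of a randomized trial if and only if $T\gtrsim n^{1/4}$. For a smooth random walk, Proposition~\ref{prop:width}(b) and Theorem~\ref{thm:minimax}(b) raise the first threshold to $T\gtrsim n^{6/5}$.

\subsection{Inference}

In a short panel the identified set has to be reported. The following interval for $\pop$ needs no recurrence. It applies equally to any cohort of positive probability defined by $R_0$.

Consider rules in which each set $\{(\text{history},r):r\in B_t\}$ is a finite union of boxes with rational corners, paired with a constant rational bandwidth. List these countably many pairs as $m=1,2,\dots$. Each has a known bound $G_m\ge1$ on $|S^m|+\Delta^m$. For $\gamma\in(0,1)$, let $\epsilon_m=G_m\sqrt{2\log(2^{m+1}/\gamma)/n}$. With bars denoting sample means, define
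\[
\mathrm{CI}=\bigcap_{m\ge1}\bigl[\,\overline{S}^m-\overline{\Delta}^m-\epsilon_m,\ \ \overline{S}^m+\overline{\Delta}^m+\epsilon_m\,\bigr].
\]

\begin{proposition}\label{prop:ci}
Under Assumptions~\ref{as:mart} and~\ref{as:smooth}, for all $n$ and $T$, $\mathrm{CI}$ contains $[\E L_0,\E U_0]$ with probability at least $1-\gamma$. For a fixed distribution, its endpoints converge in probability to $\E L_0$ and $\E U_0$ as $n\to\infty$.
\end{proposition}

\noindent
Coverage is preserved if only finitely many pairs are used, as they would be in practice. For $\loc$, the moment inequality \eqref{eq:moment} in the appendix plays the corresponding role.

\section{Identification and estimation with smoothness within types}\label{sec:type}

Assumption~\ref{as:smooth} conditions only on observables. In the model of \citet{lee} with time-constant effects, smoothness also holds given the unit's own effect. This section shows what that additional information is worth.

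\begin{assumption}[Smoothness within types]\label{as:type}
$A_t=A$ for all $t$. For $t\ge1$, given $(A,\cH_{t-1})$, the law of $R_t$ has a density $f_t^A$ on $I$. Both $f_t^A(r)$ and $f^A_t(r)\,\E[Y_t-AV_t\mid A,\cH_{t-1},R_t=r]$ are $M$-smooth. Assumption~\ref{as:rec} holds given $(A,\cH_t)$.
\end{assumption}

\begin{theorem}\label{thm:type}
Let $\mathcal P^*$ contain all models satisfying Assumption~\ref{as:type}. For all $n$ and $T$,
\[
\mathcal R_{\mathrm{pop}}(\mathcal P^*)\asymp n^{-1/2}+(nT)^{-\frac{s}{2s+1}}+T^{-s-\frac{s}{2s+1}} .
\]
The largest diameter of an identified set, for $\pop$ or for $\loc$, is of order $T^{-s-s/(2s+1)}$.
\end{theorem}

\noindent
The last exponent reflects a product of two errors. The first half of the panel estimates each unit's effect to within $T^{-s/(2s+1)}$. The second half estimates the remaining error, using weights that depend only on the past and give each unit total weight $1+O(T^{-s})$. These weights are related to those used for adaptively collected data by \citet{deshpande} and \citet{hadad}.

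The next result revisits the design of Section~\ref{sec:problem}. Let $\att(T+1)=\lim_{r\downarrow0}\E[\tau_{T+1}\mid R_{T+1}=r]$.

\begin{proposition}\label{prop:order}
Let comparison periods $1,\dots,T$ satisfy Assumption~\ref{as:type}, and let an RD period $T+1$ follow them. Suppose $\E[Y_{T+1}(0,0)\mid R_{T+1}=r]$ is continuous at zero. Suppose also that the density of $R_{T+1}$ given $(A,\cH_T)$ is $M$-smooth and at least $1/4$ on $I$. Then the largest diameter of an identified set for $\att(T+1)$ is of order $T^{-s/(2s+1)}$.
\end{proposition}

\noindent
This is the error of an RD run on one unit's time series. In the worst case, when the comparison periods come first, infinitely many units do not improve on it. Table~\ref{tab} collects the comparison.

\begin{table}[h]
\centering
\caption{Worst-case diameter of the identified set for the effect in an RD period, under recurrence.}\label{tab}
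\begin{tabular}{lcc}
\toprule
&$T$ comparison periods before&$T$ comparison periods after\\
\midrule
Smoothness given the past&$1$&$T^{-s}$\\
Smoothness within types&$T^{-s/(2s+1)}$&$T^{-s-s/(2s+1)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Identification and estimation of dynamic effects}\label{sec:dyn}

Consider the model of \citet{cfr} with unit-specific coefficients,
\[
Y_t=Y_t^{\varnothing}+\sum_{l\ge0}\beta_lV_{t-l},\qquad |\beta_l|\le1,
\]
where $Y_t^\varnothing$ is the never-treated outcome. The coefficients may be related to the running variable in any way. Let $Y_t^{(j)}=Y_{t+j}-\sum_{l<j}\beta_lV_{t+j-l}$. This equals $\beta_jV_t$ plus the period-$(t+j)$ outcome without treatment from $t$ onward. It is the natural outcome for an RD in period $t$, but it is not observed.

\begin{proposition}\label{prop:dyn}
Fix a horizon $d$ and suppose Assumption~\ref{as:rec} holds. For $j\le d$ and $t\le T-j$, suppose Assumption~\ref{as:smooth} holds with $m_t=\E[Y_t^{(j)}\mid\cG_t]$ and $a_t=\E[\beta_j\mid\cG_t]$. Then there are observable scores $S^{(0)},\dots,S^{(d)}$ with
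\[
|S^{(j)}|\le C,\qquad \bigl|\E[S^{(j)}-\beta_j\mid\cH_0]\bigr|\le CT^{-s},
\]
where $C$ also depends on $d$. The sample mean of $S^{(j)}$ therefore estimates $\E\beta_j$ with expected error at most $C(n^{-1/2}+T^{-s})$.
\end{proposition}

\noindent
The construction uses a unit's later close calls to remove the effects of the treatments that follow an earlier one. It replaces homogeneity, conditional independence or common trends by a long panel with stable unit-level responses.

\section{Conclusion}\label{sec:end}

We have characterized what a panel RD design reveals when units move across the cutoff without restriction. The sharp bounds, the testable implications and the minimax rates all come from stopping problems. When units return to the cutoff regularly, their movement corrects composition effects and identifies effects for the whole population.

The results also mark limits. When the running variable behaves like a random walk, as municipal population may, the worst-case bounds shrink slowly and no estimator avoids this. Narrow conclusions then need a small $M$ or further assumptions, such as those of \citet{ln}. As in other bias-aware methods, the researcher must supply $M$ for inference. We have not applied the methods to data. Fuzzy designs, and an explicit sharp set under Assumption~\ref{as:type}, remain open.

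\appendix
\section{Proofs}

All norms on polynomials of degree at most $p$ are equivalent. Hence, if $f$ is $M$-smooth and $\int_I|f|\le1$, its polynomial has coefficients bounded by $C$. Writing $f(0)$ for the constant term, we get
\begin{equation}\label{eq:bounded}
|f|\le C,\qquad |f(r)-f(0)|\le C|r|^{s\wedge1}.
\end{equation}
The same argument on each half of $I$ bounds $P_t^\pm$ and $Q_t$. It follows that $\ell_t$, $u_t$, $L_t$ and $U_t$ are integrable.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
\emph{Necessity in (a) and (b).} By \eqref{eq:eff} and $|a_t|\le1$, we have $\ell_t\le a_t\le u_t$ for $t\ge1$, and so $L_T\le a_T\le U_T$. Assumption~\ref{as:mart} gives $a_t=\E[a_{t+1}\mid\cG_t]$. Backward induction yields $L_t\le a_t\le U_t$ for all $t\ge0$.

\emph{Sufficiency in (a) and (b).} Suppose $L_t\le U_t$ for all $t\ge1$. Then $L_0\le U_0$. Take any function $\tilde a_0$ of $R_0$ between them. If $\tilde a_t$ is $\cG_t$-measurable and lies in $[L_t,U_t]$, then
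\[
\E[L_{t+1}\mid\cG_t]\le\tilde a_t\le\E[U_{t+1}\mid\cG_t].
\]
So there is a $\cG_t$-measurable $\pi_t\in[0,1]$ for which $\tilde a_{t+1}=\pi_tU_{t+1}+(1-\pi_t)L_{t+1}$ has conditional mean $\tilde a_t$. This defines a martingale with $\tilde a_t\in[L_t,U_t]\subseteq[\ell_t,u_t]\cap[-1,1]$ for $1\le t\le T$.

Set $A_t=\tilde a_T$ for all $t$, and $Y_t(0,0)=Y_t-A_tV_t$ for $t\ge1$. This reproduces the data, satisfies Assumption~\ref{as:mart}, and has $a_t=\tilde a_t$. Condition \eqref{eq:eff} holds where $f_t>0$ because $\ell_t\le a_t\le u_t$, and elsewhere by regularity. In a diff-in-disc design, complete the model by setting $Y_0(0,0)=Y_0-D_0V_0$, so that crossing the cutoff in period $0$ has effect $D_0$. The continuity used in \eqref{eq:att} then holds.

\emph{(c).} The process $U$ is a submartingale with $U_t\le u_t$. Optional stopping gives $U_0\le\E[u_\sigma\mid R_0]$ for every rule. Now consider the rule
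\[
B_t=\bigl\{r\in I:\ f_t(r)>0,\ \ Q_t(r)+M|r|^s<f_t(r)\,\E[U_{t+1}\mid\cH_{t-1},R_t=r]\bigr\}.
\]
Since $U_{t+1}\le1$, we have $U_t=\E[U_{t+1}\mid\cG_t]$ for $t<\sigma$, including when $R_t\notin I$. Also $U_\sigma=u_\sigma$. This rule therefore attains $U_0$. The argument for $L_0$ is symmetric.

\emph{(d).} Let $e_t=(u_t-\ell_t)/2$. It equals $M|R_t|^s/f_t(R_t)$ if $t\le T$ and $R_t\in I$, and one otherwise. Thus $\Gamma_B\ge\E[e_\sigma\mid R_0]$, with equality if $f_t>0$ on every $B_t$. The argument for (c), applied to $e_t$, gives a rule with this property that minimizes $\E[e_\sigma\mid R_0]$. This rule attains $\Gamma$, and by (c),
\[
U_0-L_0\le\E[u_\sigma-\ell_\sigma\mid R_0]=2\Gamma .
\]
If all $Q_t$ vanish, then $u_t=-\ell_t=e_t$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
If $f_t\le\Lambda$, every rule satisfies
\begin{equation}\label{eq:costlow}
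\Gamma_B\ge\Pr(\sigma>T\mid R_0)+\frac M\Lambda\,\E\bigl[|R_\sigma|^s\ind\{\sigma\le T\}\mid R_0\bigr].
\end{equation}

\emph{(a).} For the upper bound we may take $T$ large. Epoch $j$ then contains at least $T/(k2^{j+2})$ disjoint groups of $k$ consecutive periods. By Assumption~\ref{as:rec}, the conditional probability of passing through it without stopping is at most $\exp(-\lambda2^j/(4k))$. Since $2^J\ge T^{1/4}/2$, the cost is at most
\[
e^{-c2^J}+C\sum_{j=1}^Je^{-c2^{j}}\,\frac T{2^j}\Bigl(\frac{4^j}T\Bigr)^{s+1}\le CT^{-s}.
\]
This bound also holds conditionally on $\cH_0$. For the lower bound take $h=1/(4\Lambda T)$. Then $\Pr(\min_{t\ge1}|R_t|\le h\mid R_0)\le1/2$, and \eqref{eq:costlow} gives $\Gamma_B\ge ch^s$.

\emph{(b), upper bound.} Fix $h\le1$. Let $B_t=[-h,h]$ if $R_{t-1}\in I$, and let $B_t$ be empty otherwise. When $B_t$ is nonempty, $f_t\ge\psi_0:=\min_{[-2,2]}\psi>0$ on $I$. Hence $\int_{B_t}|r|^sdr\le h^s\Pr(R_t\in B_t\mid\cH_{t-1})/\psi_0$. Summing over $t\le\sigma\wedge T$ gives
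\[
\Gamma_B(r)\le q(r)+Mh^s/\psi_0,\qquad q(r):=\Pr(\sigma>T\mid R_0=r).
\]
Moving $R_0$ within $I$ changes the density of $(R_1,\dots,R_T)$ by a bounded factor and leaves the rule unchanged. So $\sup_Iq\le C\inf_Iq$.

We bound $\inf_Iq$ by the classical last-exit argument \citep[see][]{spitzer}. Let $\mathbf P$ be the measure on paths, continued beyond $T$, under which $R_0$ has Lebesgue measure. Every $R_t$ then has Lebesgue measure. Let $E_t=\{R_{t-1}\in I,|R_t|\le h\}$. The events $E_t\cap E_{t+1}^c\cap\dots\cap E_{t+T}^c$, for $t=1,\dots,T$, are disjoint. Each has measure
\[
\int_{-h}^h\int_I\psi(r-x)\,dx\;q(r)\,dr\ge4h\psi_0\inf\nolimits_Iq .
\]
On their union $|R_0|\le1+\max_{t\le T}|\xi_1+\dots+\xi_t|$. By Doob's inequality this event has measure at most $C\sqrt T$. Therefore
\begin{equation}\label{eq:miss}
\sup\nolimits_Iq\le C/(h\sqrt T).
\end{equation}
Taking $h=T^{-1/(2s+2)}$ gives the upper bound.

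\emph{(b), lower bound.} Since $\log\psi$ is Lipschitz, \eqref{eq:ratio} holds for some $\Lambda$, and then $f_t\le\Lambda$. Fix $R_0\in I$ and a rule. Let $\nu$ be the number of periods $1\le t<\sigma$ with $R_t\in I$.

Sparre Andersen's theorem states that a walk with symmetric continuous steps has its first $T$ partial sums all positive with probability $\binom{2T}{T}4^{-T}\ge1/(2\sqrt T)$ \citep[Chapter XII]{feller}. From any point of $I$, the next step exceeds $2$ with fixed positive probability. So after any visit, the walk avoids $I$ through period $T$ with conditional probability at least $c/\sqrt T$. The events that $t<\sigma$ is the last visit to $I$ are disjoint across $t$, and each implies $\sigma>T$. Hence
\[
\Pr(\sigma>T)\ge c\,\E\nu/\sqrt T .
\]
By \eqref{eq:ratio}, $\Pr(|R_t|\le h\mid\cH_{t-1})\le\Lambda h\Pr(R_t\in I\mid\cH_{t-1})$. Multiplying by $N_t$ and summing gives
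\[
\Pr(\sigma\le T,\,|R_\sigma|\le h)\le\Lambda h(\E\nu+1).
\]
Take $h=T^{-1/(2s+2)}/(4\Lambda)$. If the last probability is at most $1/2$, then \eqref{eq:costlow} gives $\Gamma_B\ge ch^s$. Otherwise $\E\nu\ge1/(4\Lambda h)$, and $\Gamma_B\ge c/(h\sqrt T)$. Both bounds are of order $T^{-s/(2s+2)}$.
\end{proof}

\section{Estimation and inference}

We use Le Cam's two-point bound \citep[Chapter 2]{tsybakov}. If the one-unit laws of two models have Kullback--Leibler divergence at most $C/n$, every estimator has worst-case expected error at least $c$ times the gap between the two targets. For $|x|\le1/2$, the divergence between $\{-1,1\}$-valued variables with means $x$ and $-x$ is at most $3x^2$.

\subsection{Smoothness given the past}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
The definition of $\kappa_j$ gives, for $i\le p$,
\[
\int_0^1\omega_t(x)x^i\,dx=-\int_{-1}^0\omega_t(x)x^i\,dx=\int_{B_t}r^i\,dr .
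\]
By \eqref{eq:obs}, $\E[\omega_t(R_t)Y_t\mid\cH_{t-1}]=\int_I\omega_tf_tm_t$ is within $M\int_I|\omega_t||r|^s$ of $\int_{B_t}Q_t$. By \eqref{eq:eff}, $\E[\ind\{R_t\in B_t\}a_t\mid\cH_{t-1}]$ is within $M\int_{B_t}|r|^s$ of the same quantity. Multiply by $N_t$, which is $\cH_{t-1}$-measurable, and sum. This gives
\[
\bigl|\E[S-a_\sigma\ind\{\sigma\le T\}\mid\cH_0]\bigr|\le\E[\Delta-\ind\{\sigma>T\}\mid\cH_0].
\]
Optional stopping gives $\E[a_{\sigma\wedge T}\mid\cH_0]=\E[A_1\mid\cH_0]$. As $|a_T|\le1$, the first claim follows. The second follows from $\E[A_1\mid R_0]=\E[A_0\mid R_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{(a).} We first show that
\begin{equation}\label{eq:two}
\E[\Delta\mid R_0]\le C\Gamma_B,\qquad \E[S^2\mid R_0]\le C .
\end{equation}
For a window rule both follow from $\omega_t(x)=\kappa(x/h_t)$ and \eqref{eq:single}. For a general rule, $|\omega_t(x)|\le C\int_{B_t}\ind\{|r|\ge|x|\}|r|^{-1}dr$. Write $|B_t|$ for Lebesgue measure. Fubini's theorem gives
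\[
\int|\omega_t||x|^s\le C\int_{B_t}|r|^s,\qquad \int|\omega_t|\le C|B_t|,\qquad
\int\omega_t^2\le C\iint_{B_t^2}\frac{dr\,dr'}{\max\{|r|,|r'|\}}\le C|B_t| .
\]
The first inequality proves the bound on $\Delta$. Let $X_t=N_t|\omega_t(R_t)|$. By \eqref{eq:ratio}, the other two show that $\E[X_t\mid\cH_{t-1}]$ and $\E[X_t^2\mid\cH_{t-1}]$ are at most $C\Pr(\sigma=t\mid\cH_{t-1})$. In particular $\E[\sum_{u>t}X_u\mid\cH_t]\le C$. Hence
\[
\E[S^2\mid R_0]\le\sum_t\E[X_t^2+2CX_t\mid R_0]\le C'.
\]
This proves \eqref{eq:two}. With Lemma~\ref{lem:score}, it gives the bound for $\pop$.

Under Assumption~\ref{as:base}, $f_0\cdot(a_0-\loc)$ is within $2M|r|^s$ of a polynomial of degree at most $p$ that vanishes at zero. Lemma~\ref{lem:score} therefore gives
\begin{equation}\label{eq:moment}
\bigl|\E[K_b(R_0)(S-\loc)]\bigr|\le\E\bigl[|K_b(R_0)|\Delta\bigr]+2Mb^s\int_0^1|K(x)|x^s\,dx .
\end{equation}
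The right side is at most $C(\sup_I\Gamma_B+b^s)$. Also $|\E K_b(R_0)-f_0(0)|\le Cb^s$. Both sample means in $\widehat\theta_{\mathrm{loc}}$ have variance at most $C/(nb)=Cb^{2s}$. So the numerator estimates $f_0(0)\loc$, and the denominator estimates $f_0(0)\ge1/\Lambda$, each with expected error at most $C(b^s+\sup_I\Gamma_B)$. The denominator is at least $1/\Lambda$, and the bound follows.

\emph{(b).} In $\mathcal P(\Pi)$, the recursion for $\Gamma$ in the proof of Theorem~\ref{thm:id}(d) involves only $\Pi$. The upper bounds follow from (a) with the optimal rule.

For the terms in $\Gamma$, set all outcomes to zero. By Theorem~\ref{thm:id}(b) and (d), both $a_0=\Gamma$ and $a_0=-\Gamma$ are compatible with these data. Hence $\mathcal R_{\mathrm{pop}}\ge\E\Gamma$. The choices $a_0=\pm(\inf_I\Gamma)\ind\{R_0\in I\}$ are also compatible. They satisfy Assumption~\ref{as:base} because $\Gamma\le1$. Hence $\mathcal R_{\mathrm{loc}}\ge\inf_I\Gamma$.

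For the sampling terms, draw the running variables from $\Pi$. Given them, draw $A\in\{-1,1\}$ with mean $a_0(R_0)$. Set $Y_0=0$ and $Y_t=AV_t$ for $t\ge1$. Then $a_t(r)=\E[A\mid\cH_{t-1}]$ is constant in $r$, so the model lies in $\mathcal P(\Pi)$. The pair $a_0=\pm1/(2\sqrt n)$ gives $\mathcal R_{\mathrm{pop}}\ge cn^{-1/2}$.

For $\loc$, use $a_0(r)=\pm\delta\max\{b^s-|r|^s,0\}$ with $b=n^{-1/(2s+1)}$. Then $f_0a_0$ is within $\delta\Lambda|r|^s$ of $\pm\delta b^sf_0$, so it is $M$-smooth for a small constant $\delta$. The divergence is at most $Cb^{2s+1}=C/n$, and the targets differ by $2\delta b^s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
The upper bounds combine Theorem~\ref{thm:minimax}(a) with Proposition~\ref{prop:width}(a). For the lower bounds, let $\Pi$ make the running variables independent and uniform on $I$. Then $\mathcal P(\Pi)\subseteq\mathcal P$ and $\Gamma\ge cT^{-s}$, so Theorem~\ref{thm:minimax}(b) applies.
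\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
Apply Lemma~\ref{lem:score} to the models that attain the two endpoints. This gives $\E[S^m-\Delta^m]\le\E L_0$ and $\E[S^m+\Delta^m]\ge\E U_0$ for every $m$. We treat the upper endpoint, as the lower one is symmetric. By Hoeffding's inequality, for $x\ge0$ it falls below $\E U_0-x$ with probability at most
\[
\sum_m\gamma\,2^{-m-1}\exp\bigl(-nx^2/(2G_m^2)\bigr).
\]
At $x=0$ this equals $\gamma/2$, which proves coverage. For $x>0$ it tends to zero by dominated convergence.

By the law of large numbers, it remains to show that $\inf_m\E[S^m+\Delta^m]\le\E U_0$. For a constant bandwidth $b$, we have $\int|\omega_t||r|^s\le Cb^{s-p}$. By the proof of Lemma~\ref{lem:score}, as $b\to0$,
\[
\E[S+\Delta]\to\Psi(B):=\E\Bigl[\ind\{\sigma>T\}+\sum_tN_t\int_{B_t}(Q_t(r)+M|r|^s)\,dr\Bigr].
\]
For the rule in the proof of Theorem~\ref{thm:id}(c), $\Psi(B)=\E u_\sigma=\E U_0$. Approximate each of its sets by finite unions of rational boxes, in the product of the law of the history and Lebesgue measure on $I$. On $\{R_t\in I\}$, this measure dominates the joint law of the history and $R_t$. The approximating stopping times therefore equal $\sigma$ with probability tending to one. Since $Q_t$ is bounded, their values of $\Psi$ converge to $\E U_0$.
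\end{proof}

\subsection{Smoothness within types}

Throughout this subsection $g=T^{-1/(2s+1)}$, and $\cF_t$ is the information in $(A,\cH_t)$. We write $f_t$ for $f_t^A$, which satisfies \eqref{eq:bounded}.

\begin{proof}[Proof of Theorem~\ref{thm:type}, upper bounds]
We may take $T$ large, since otherwise the estimator zero suffices. A union bound in Assumption~\ref{as:rec}, with $h\to0$, gives
\begin{equation}\label{eq:mass}
\sum_{u=t+1}^{t+k}\E[f_u(0)\mid\cF_t]\ge\lambda/2 .
\end{equation}
Let $\phi_b(x)=\kappa_0(x/b)/b$ for $b\le1$. Assumption~\ref{as:type} gives $\E[\phi_b(R_t)^2\mid\cF_{t-1}]\le C/b$ and
\begin{equation}\label{eq:jump}
\E[\phi_b(R_t)V_t\mid\cF_{t-1}]=f_t(0)+O(b^s),\qquad \E[\phi_b(R_t)(Y_t-AV_t)\mid\cF_{t-1}]=O(b^s).
\end{equation}

\emph{Step 1: a unit-level estimate.} Let $T_1=\lfloor T/2\rfloor$ and
\[
X=T^{-1}\sum_{t=1}^{T_1}\phi_g(R_t)Y_t,\qquad X'=T^{-1}\sum_{t=1}^{T_1}\phi_g(R_t)V_t .
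\]
Let $\widehat A$ be $X/X'$ truncated to $[-1,1]$, or zero if $X'=0$. Work conditionally on $\cF_0$. By \eqref{eq:jump} and orthogonality of martingale differences, both $X-AX'$ and $X'-T^{-1}\sum_{t\le T_1}f_t(0)$ have $L^2$ norm at most $C(g^s+(Tg)^{-1/2})=2Cg^s$.

Group the periods in blocks of $k$ and use \eqref{eq:mass}. This shows that $T^{-1}\sum_{t\le T_1}f_t(0)$ is at least a constant $c_0>0$ plus a martingale average of $L^2$ norm at most $CT^{-1/2}$. Chebyshev's inequality gives $\Pr(X'<c_0/2\mid\cF_0)\le Cg^{2s}$. Therefore
\begin{equation}\label{eq:pilot}
\E[\,|\widehat A-A|\mid\cF_0]\le Cg^s .
\end{equation}

\emph{Step 2: weights.} Place the epochs of the default rule, which have total length at most $T/2$, directly after $T_1$. Let $T_2$ be their last period. Sums over $t$ below run over $T_1<t\le T_2$. Fix $\eta>0$ with $\eta|K|\le1$ and $\eta\int K^2\le1$. Set $Z_{T_1}=1$ and
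\[
Z_t=Z_{t-1}\bigl(1-\eta K(R_t/h_t)\bigr).
\]
Let $\chi=(1-\eta K)^2-1$. This function is supported in $I$, takes values in $[-1,3]$, and has $\int\chi\le-\eta$. Over $k$ consecutive periods with a common width $h$,
\[
\prod_u\bigl(1+\chi(R_u/h)\bigr)\le1+\sum_u\chi(R_u/h)+C\,\ind\{|R_u|\le h\text{ for at least two }u\}.
\]
By \eqref{eq:bounded}, the last event has conditional probability at most $Ch^2$, and
\[
\E[\chi(R_u/h)\mid\cF_{u-1}]\le-\eta hf_u(0)+Ch^{1+s\wedge1}.
\]
Since $h\le T^{-1/2}$, \eqref{eq:mass} gives $\E[Z_{t+k}^2\mid\cF_t]\le(1-ch)Z_t^2$ within an epoch, for large $T$. A single period raises the conditional second moment by a factor of at most $1+CT^{-1/2}$, and at most $kJ$ periods fall outside complete groups.

Let $\|\cdot\|$ be the $L^2$ norm given $\cF_{T_1}$. Counting groups as in Proposition~\ref{prop:width}(a), we get $\|Z_{t-1}\|\le Ce^{-c2^j}$ for $t$ in epoch $j$, and $\|Z_{T_2}\|\le Ce^{-c2^J}\le CT^{-s}$. Summing over epochs,
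\begin{equation}\label{eq:sums}
\sum_th_t\|Z_{t-1}\|\le C,\qquad \sum_th_t^{s+1}\|Z_{t-1}\|\le CT^{-s},\qquad \sum_th_t^2\|Z_{t-1}\|^2\le C/T .
\end{equation}
Now $1-Z_{T_2}=\sum_t\eta Z_{t-1}K(R_t/h_t)$, and $\E[K(R_t/h_t)\mid\cF_{t-1}]=h_tf_t(0)+O(h_t^{s+1})$. Hence
\begin{equation}\label{eq:one}
\sum_t\eta h_t\,\E[Z_{t-1}f_t(0)\mid\cF_{T_1}]=1+O(T^{-s}).
\end{equation}

\emph{Step 3: the score.} For $b\le1$ let
\[
S^*=\widehat A+\sum_t\eta h_tZ_{t-1}\,\phi_b(R_t)\,(Y_t-\widehat AV_t).
\]
By \eqref{eq:jump}, $\E[\phi_b(R_t)(Y_t-\widehat AV_t)\mid\cF_{t-1}]=(A-\widehat A)f_t(0)+O(b^s)$. By \eqref{eq:sums} and \eqref{eq:one},
\[
\E[S^*\mid\cF_{T_1}]-A=(A-\widehat A)\,O(T^{-s})+O(b^s).
\]
With \eqref{eq:pilot}, this gives
\begin{equation}\label{eq:bias}
|\E[S^*-A\mid R_0]|\le C(T^{-s}g^s+b^s).
\end{equation}
Split the sum in $S^*$ into conditional means and martingale differences. The first and third bounds in \eqref{eq:sums} give $\E[S^{*2}]\le C(1+1/(Tb))$. The sample mean of $S^*$, with $b=(nT)^{-1/(2s+1)}$, therefore has the stated risk. Letting $b\to0$ in \eqref{eq:bias} shows that two models with the same observed distribution have functions $a_0$ within $CT^{-s}g^s$ of each other. This bounds both diameters.
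\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}, lower bounds]
Let $Y_0=0$, and let $R_0$ be uniform on $I$ and independent of everything else. Then $\loc=\pop$. The models $Y_t=AV_t$ from the proof of Theorem~\ref{thm:minimax}(b), with independent uniform running variables, give the term $n^{-1/2}$.

Fix a small constant $\delta\le\min\{1,M\}/3$. Let $\rho=\delta g^s$ and $\mu(r)=\rho\,\ind\{0\le r\le g\}$. As reference measure, take independent uniform $R_t$ on $I$ and independent fair signs $Y_t$, for $1\le t\le T$. For $\varepsilon=\pm1$, give a unit with $A=\varepsilon\rho$ the density
\[
p_\varepsilon=\prod_{t=1}^T\bigl(1+\varepsilon Y_t\,\mu(R_t)\bigr).
\]
Under $p_\varepsilon$, the conditional mean of $Y_t-AV_t$ is $-\varepsilon\rho\,\ind\{R_t>g\}$, which is at most $\delta|R_t|^s$ in absolute value. So each $p_\varepsilon$ defines a model in $\mathcal P^*$. Their divergence is at most $CT\rho^2g$. This construction works for any $g\le1$. Using $(nT)^{-1/(2s+1)}$ in place of $g$ gives the term $(nT)^{-s/(2s+1)}$.

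Return to $g=T^{-1/(2s+1)}$. Let $\varphi=\min_{1\le t\le T}|R_t|^s$ and $q=\delta\varphi\min\{p_+,p_-\}$. For $\zeta=\pm1$, let the type $\varepsilon$ and the data have joint density
\[
\tfrac12\,(p_\varepsilon+\varepsilon\zeta q).
\]
This is nonnegative. The observed density is $(p_++p_-)/2$ for both values of $\zeta$, whereas $\pop=\zeta\rho\int q$.

We check Assumption~\ref{as:type}. Given $\varepsilon$, the law of the data is proportional to $p_\varepsilon\cdot(1+H)$, where $H=\varepsilon\zeta q/p_\varepsilon$. Note that $|H|\le\delta|R_t|^s$ for every $t$. Let $\E_\varepsilon$ denote expectation under $p_\varepsilon$, and let $\bar H=\E_\varepsilon[H\mid\cH_{t-1}]$. Then
\[
f_t(r)=\frac{1+\E_\varepsilon[H\mid\cH_{t-1},R_t=r]}{2(1+\bar H)} .
\]
This is within $\delta|r|^s$ of a constant. It is also at least $1/4$, which gives recurrence. Its product with the conditional mean of $Y_t-AV_t$ is
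\[
\frac{\E_\varepsilon[(1+H)(Y_t-AV_t)\mid\cH_{t-1},R_t=r]}{2(1+\bar H)},
\]
which is at most $3\delta|r|^s$ in absolute value. Both models are thus in $\mathcal P^*$.

It remains to bound $\int q$. For two probability densities, $\int\min\{p_+,p_-\}\ge\frac12(\int\sqrt{p_+p_-})^2$ \citep[Lemma 2.3]{tsybakov}. Applying this given the running variables,
\[
\int q\ge\frac\delta2\,\E\Bigl[\varphi\prod_t\bigl(1-\mu(R_t)^2\bigr)\Bigr].
\]
The event $\min_t|R_t|\ge1/(2T)$ has probability at least $1/2$. Also $\E\sum_t\mu(R_t)^2=T\rho^2g/2=\delta^2/2\le1/4$. Hence $\int q\ge\delta(2T)^{-s}/8$. The two observationally equivalent models have targets at least $cT^{-s}g^s$ apart.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
We have $\att(T+1)=D_{T+1}-\lim_{r\downarrow0}\E[A\mid R_{T+1}=r]$, where $D_{T+1}$ is the observed discontinuity. The density of $R_{T+1}$ given $\cF_T$ lies in $[1/4,C]$. So \eqref{eq:pilot} gives $\E[|\widehat A-A|\mid R_{T+1}=r]\le Cg^s$ on $I$. As $\widehat A$ is observed, the diameter is at most $Cg^s$.

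For the lower bound, take $p_\pm$ and $\rho$ as above, and add a uniform $R_{T+1}$ to the reference measure. Use the joint density
\[
\tfrac12\bigl(p_\varepsilon+\varepsilon\zeta\delta\cos(\pi R_{T+1})\min\{p_+,p_-\}\bigr).
\]
Set $\tau_{T+1}=-A$ and $Y_{T+1}(0,0)=0$, so that $Y_{T+1}=0$. The observed distribution does not depend on $\zeta$. The cosine integrates to zero, so periods $1,\dots,T$ follow $p_\varepsilon$ given the type. For small $\delta$, the density of $R_{T+1}$ given $\cF_T$ is $M$-smooth and at least $1/4$. Finally, $\att(T+1)=-\zeta\delta\rho\int\min\{p_+,p_-\}$, and the integral is at least $3/8$ by the calculation above.
\end{proof}

\subsection{Dynamic effects}

\begin{proof}[Proof of Proposition~\ref{prop:dyn}]
We may take $T$ large. Form $d+1$ consecutive blocks of $\lfloor T/(d+1)\rfloor$ periods, labelled $d,d-1,\dots,0$ in time order. In each block apply the default rule for a panel of that length. It stops only in the first half of the block, so period $\sigma+d$ lies in the same block. Let $\cH^{(j)}$ be the history at the start of block $j$. With $\sigma$ the stopping time of block $j$, define recursively
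\[
S^{(j)}=\kappa(R_\sigma/h_\sigma)\Bigl(Y_{\sigma+j}-\sum_{l<j}S^{(l)}V_{\sigma+j-l}\Bigr),
\]
and set $S^{(j)}=0$ if the rule does not stop. These scores are bounded.

We show by induction that $|\E[S^{(j)}-\beta_j\mid\cH^{(j)}]|\le CT^{-s}$. For $l<j$, block $l$ comes after block $j$. The bounded factor multiplying $S^{(l)}$ is therefore $\cH^{(l)}$-measurable. By the induction hypothesis, replacing each $S^{(l)}$ by $\beta_l$ changes $\E[S^{(j)}\mid\cH^{(j)}]$ by at most $CT^{-s}$. The result is the score \eqref{eq:single} for the outcome $Y_t^{(j)}$.

The proof of Lemma~\ref{lem:score} uses the outcome only through $m_t$, and $\E[\beta_j\mid\cG_t]$ is a martingale. That proof therefore applies from the start of block $j$. With the conditional cost bound in the proof of Proposition~\ref{prop:width}(a), it shows that this score has conditional mean within $CT^{-s}$ of $\E[\beta_j\mid\cH^{(j)}]$. This completes the induction. Conditioning on $\cH_0$ gives the result.
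\end{proof}

\end{document}
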